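\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Total transmission of a massive spin-1/2 particle in Schwarzschild embedded in an electromagnetic universe}

\bigskip
{\Large Abstract}
\end{center}

We study the exact transmission probability $\Gamma$ of a Dirac wave on the Schwarzschild black hole immersed in an electromagnetic universe, which has the Reissner-Nordstr\"om metric. We prove that reflection can vanish exactly at a real frequency, and that this is possible if and only if the particle is massive. For any mass $\mu>0$, any zero or attractive charge, any angular momentum $j$ and any large enough horizon radius, there are an external parameter and a frequency $k$ with $\Gamma=1$. For large holes $k\to(4j+2)\mu$, and the external parameter is found to leading order. Supercritical Coulomb attraction gives a second, infinite family of such modes, with an explicit limiting velocity. For massless or sufficiently repelled particles we prove $\Gamma<1$. It follows that $\Gamma$ is not in general monotone in the frequency, the charge or the external parameter.

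\section{Introduction}

The Schwarzschild black hole can be superposed with the Bertotti-Robinson universe to give an exact Einstein-Maxwell solution [1], called SEBH in [2]. It depends on a mass $M$ and an external parameter $a$. Al-Badawi [2] separated the massive charged Dirac equation on it, reduced the radial part to Schr\"odinger form and wrote down WKB solutions. From plots of the potentials he concluded that the barrier rises with $a$ and with the frequency, and falls with the charge of the particle. The exact transmission probability was not determined.

The absorption of fermions by black holes has a long history. The equation was separated by Chandrasekhar and Page [3,4]. Unruh [5] obtained the low-energy absorption, and numerical results are given in [6,7]. Cot\u{a}escu, Crucean and Sporea [8] derived approximate phase shifts for charged holes, with a reflection amplitude that never vanishes. Kraniotis [9] expressed the solutions by generalized Heun functions. The available approximations and rigorous lower bounds are reviewed in [10].

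A wave that is not reflected at all is called a total transmission mode. The modes of this kind known for Schwarzschild and Kerr have complex frequencies [11--13]. Masaood [14] proved that the reflection coefficient of the massless scalar field on Schwarzschild has no real zero. Real reflectionless frequencies were found for symmetric wormholes by Rosato et al.\ [15]. They also occur trivially for the lowest Landau level of a massless fermion on a magnetic hole, where the two radial components decouple [16]. Apart from that case, we know of no earlier real-frequency example for a four-dimensional asymptotically flat Einstein-Maxwell black hole.

In this paper we show that SEBH has such modes. The main result, Theorem 2, produces them for every massive spin-1/2 particle, including a neutral one. Theorem 3 produces infinitely many on every SEBH with $a<1$. Theorem 1 gives an upper bound on the transmission and shows that the mass of the particle is necessary.

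We continue the radial equation into the complex plane. Monodromy and the behaviour near $r=0$ have been used for black hole scattering in [17--19], and our estimates use the classical method of progressive paths [20]. Theorem 3 combines the log-periodicity of the supercritical Coulomb problem [21,22] with the two-barrier matching condition described in [15].

Section 2 sets up the scattering problem. Section 3 contains the three theorems and their proofs. In section 4 we discuss the effect of the parameters, and section 5 concludes.

\section{Dirac equation in SEBH}

In units $G=c=\hbar=1$ the metric is
\begin{equation}
ds^2=\frac{\Delta}{r^2}dt^2-\frac{r^2}{\Delta}dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad \Delta=(r-r_+)(r-r_-),
\end{equation}
with $r_\pm=M(1\pm a)$ and $0<a\le1$. This is the Reissner-Nordstr\"om metric with $Q=\sqrt{r_+r_-}=M\sqrt{1-a^2}$. The Einstein-Maxwell equations require $(r^2A_t')'=0$ and give $A_t=Q/r$, up to sign and gauge. The potential in Eq.~(5) of [2] has a pole at $r_+$ and does not satisfy this equation, so we use $Q/r$. For neutral particles the choice plays no role.

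Consider a particle of mass $\mu\ge0$ and charge $q$, with time dependence $e^{-ikt}$. Let $k>\mu$ and $p=\sqrt{k^2-\mu^2}$. The angular equations give the separation constant $\lambda=\pm(j+\frac12)$ for orbital number $l=j\pm\frac12$. The radial equations are [3,4]
\begin{equation}\label{rad}
R_1'=\frac{iK}{\Delta}R_1+\frac{\lambda+i\mu r}{\sqrt\Delta}R_2,\qquad
R_2'=-\frac{iK}{\Delta}R_2+\frac{\lambda-i\mu r}{\sqrt\Delta}R_1,
\end{equation}
where $K=kr^2-qQr$. For $r>r_+$ the inward flux $F(R)=|R_2|^2-|R_1|^2$ is constant, and $R^*=(\bar R_2,\bar R_1)$ is a solution whenever $R$ is. Put
\begin{equation}
\alpha_\pm=\frac{K(r_\pm)}{r_+-r_-},\qquad \eta=\frac{M(2k^2-\mu^2)-qQk}{p}.
\end{equation}
Then $K/\Delta=k+\alpha_+/(r-r_+)-\alpha_-/(r-r_-)$ and $\alpha_+-\alpha_-=2kM-qQ$.

The system for $(R_1/\sqrt\Delta,R_2)$ has rational coefficients. Its only finite singular points are $r_\pm$. They are regular singular, and their exponents do not differ by integers. The solution $H$ that enters the horizon has
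\begin{equation}
(R_1/\sqrt\Delta,\;R_2)=(r-r_+)^{-i\alpha_+}\times(\text{analytic at }r_+),
\end{equation}
and we normalize it by $F(H)=1$. The solution $I$ that comes in from infinity is
\begin{equation}\label{inf}
I=\text{const}\cdot e^{-ipr}r^{-i\eta}\left[\Big(-\frac{\mu}{k+p},\,1\Big)+O(1/r)\right],\qquad F(I)=1.
\end{equation}
We use the standard theory of an irregular singular point with distinct eigenvalues [23]. The expansion (\ref{inf}) holds in closed subsectors of $-2\pi<\arg r<\pi$. Along a ray in the lower half-plane $I$ decays, while every independent solution grows and has $R_2/R_1\to-\mu/(k+p)$.

Write $I=AH+BH^*$, so that $|A|^2-|B|^2=1$ and $H=\bar AI-BI^*$. The transmission probability is
\begin{equation}
\Gamma=\frac1{|A|^2}=\frac1{1+|B|^2}.
\end{equation}
Thus $\Gamma=1$ exactly when $H$ and $I$ are proportional.

\section{Solution of the radial equations}

\subsection{Continuation through the two horizons}

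Continue a solution $R$, together with $\sqrt\Delta$, through the lower half of the $r$-plane. On $r_-<r<r_+$ the root $\sqrt\Delta$ is imaginary, and (\ref{rad}) conserves $\|R\|^2=|R_1|^2+|R_2|^2$. Letting $r\uparrow r_+$, where $\arg(r-r_+)=-\pi$, gives
\begin{equation}\label{mid}
\|C_1H+C_2H^*\|^2=e^{-2\pi\alpha_+}|C_1|^2+e^{2\pi\alpha_+}|C_2|^2 .
\end{equation}
As $r\downarrow r_-$ we have $R_1=d_1(r-r_-)^{-i\alpha_-}+o(1)$ and $R_2=d_2(r-r_-)^{i\alpha_-}+o(1)$. On $r<r_-$ the root is real again, so $|R_2|^2-|R_1|^2$ has a constant value $F_-(R)$ there. Evaluating on the two sides of $r_-$ gives
\begin{equation}\label{inner}
\|R\|^2=|d_1|^2+|d_2|^2,\qquad F_-(R)=e^{2\pi\alpha_-}|d_2|^2-e^{-2\pi\alpha_-}|d_1|^2 .
\end{equation}

Take $R=I$. Eq.~(\ref{inf}) at $\arg r=-\pi$ gives $F_-(I)=e^{-2\pi\eta}$. Eliminating $d_2$ from (\ref{mid}) and (\ref{inner}), we obtain the exact identity
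\begin{equation}\label{id}
1+(1+e^{4\pi\alpha_+})|B|^2=e^{-2\pi\delta}+e^{2\pi\alpha_+}(1+e^{-4\pi\alpha_-})|d_1|^2,
\end{equation}
where
\begin{equation}
\delta=\eta-\alpha_++\alpha_-=\frac{(k-p)\,[M(k-p)-qQ]}{p}.
\end{equation}

\medskip
\noindent\textbf{Theorem 1.} \emph{For all values of the parameters,}
\begin{equation}
\Gamma\le\frac{1+e^{4\pi\alpha_+}}{e^{-2\pi\delta}+e^{4\pi\alpha_+}} .
\end{equation}
\emph{If $\delta\le0$, then $\Gamma<1$. In particular $\Gamma<1$ at every frequency if $\mu=0$ or if $qQ\ge M\mu$.}

\medskip
\noindent\emph{Proof.} The bound follows by dropping the last term of (\ref{id}). If $\delta\le0$ and $B=0$, then (\ref{id}) forces $d_1=0$. So $I$ is a single Frobenius solution at both $r_+$ and $r_-$, and
\[
R_1\,\Delta^{-1/2}(r-r_+)^{i\alpha_+}(r-r_-)^{-i\alpha_-}e^{ipr}
\]
is entire. By (\ref{inf}) it is $O(1/r)$ for $-3\pi/2\le\arg r\le\pi/2$, so it vanishes by Liouville's theorem. Since $\lambda\ne0$, Eq.~(\ref{rad}) then gives $R_2=0$, a contradiction. Finally, $\delta=0$ if $\mu=0$, and $0<k-p<\mu$ if $\mu>0$. \hfill$\square$

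\subsection{Total transmission by large black holes}

We now fix $\lambda=-(j+\frac12)$ and define
\begin{equation}
\gamma_0=4j+2,\qquad \chi_0=\frac{\gamma_0(\gamma_0^2-1)(3\gamma_0^2-2)}{16}.
\end{equation}

\medskip
\noindent\textbf{Theorem 2.} \emph{There is a number $N_0$, depending only on $j$, with the following property. For every $\mu>0$, every $q\le0$ and every horizon radius with $N=\mu r_+>N_0$, there exist $a\in(0,1)$ and $k>\mu$ for which $\Gamma=1$. As $N\to\infty$ they satisfy}
\begin{equation}\label{asy}
\frac k\mu=\gamma_0+o(N^{-4/3}),\qquad kr_--qQ=\frac{\chi_0+o(1)}{N}.
\end{equation}
\emph{For a neutral particle, $\mu^2Q^2\to(\gamma_0^2-1)(3\gamma_0^2-2)/16$.}

\medskip
\noindent\emph{Proof.} Put $\varepsilon=N^{-1/3}$, $\gamma=k/\mu$, $\rho=r_-/r_+$ and $\chi=kr_--qQ$. Until the last step we assume only that
\begin{equation}\label{reg}
\gamma=\gamma_0+4\varepsilon^4\xi_1,\qquad \chi=\varepsilon^3(\chi_0+\xi_2),\qquad 0\le\rho\le C\varepsilon^6,
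\end{equation}
with $\xi=(\xi_1,\xi_2)$ in a bounded subset of $\mathbb R^2$. All estimates below are uniform under (\ref{reg}) for small $\varepsilon$, and $b,C$ denote positive constants.

\medskip
\noindent\emph{Step 1. An exact Riccati equation.} Introduce $x$ and $s$ by
\[
r=\frac{r_--r_+x^2}{1-x^2},\qquad \sqrt\Delta=\frac{r-r_-}{x},\qquad ds=\frac{dr}{\sqrt\Delta}=\frac{2\,dx}{1-x^2}.
\]
The exterior is $x>1$, the horizon is $x=\infty$, and spatial infinity is $x=1$. All singular points are real or infinite, so solutions continue uniquely to $\operatorname{Im}x>0$. Since $K=r[k(r-r_-)+\chi]$, the ratio $z=R_1/R_2$ satisfies
\begin{equation}
\frac{dz}{ds}=i\mu r\,(z^2+2\gamma xz+1)+\lambda(1-z^2)+2i\chi\,\frac{x^2-\rho}{(1-\rho)x}\,z .
\end{equation}
Let $W=\sqrt{1-\gamma^2x^2}$ be the principal root, which is analytic for $\operatorname{Im}x>0$. The zeros of $z^2+2\gamma xz+1$ are $\zeta^{\pm1}=-\gamma x\pm iW$. Substitute $z=(\zeta+y)/(1+\zeta y)$, and use $\zeta^{-1}-\zeta=-2iW$ and $d\zeta/dx=i\gamma\zeta/W$. The result is
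\begin{equation}\label{ric}
\frac{dy}{ds}=\Lambda y+\beta(1-y^2)-g(1+y^2),
\end{equation}
where
\begin{align*}
g&=\frac{\chi(x^2-\rho)}{(1-\rho)xW},\\
\beta&=\lambda+\frac{\gamma(1-x^2)}{4W^2}=\varepsilon^4\xi_1+\frac{\gamma(\gamma^2-1)x^2}{4W^2},\\
\Lambda&=\Lambda_0-\frac{2N\rho W}{1-x^2}+2\gamma xg,\qquad \Lambda_0=\frac{2NWx^2}{1-x^2}.
\end{align*}

The choice $\gamma_0=-4\lambda$ makes $\beta-\varepsilon^4\xi_1$ vanish to second order at $x=0$, as $\Lambda_0$ does. Their quotient is therefore regular there:
\[
\frac{\beta-\varepsilon^4\xi_1}{\Lambda_0}=\varepsilon^3h,\qquad h=\frac{\gamma(\gamma^2-1)(1-x^2)}{8W^3}.
\]
Setting $y=w-\varepsilon^3h$ turns (\ref{ric}) into
\begin{equation}\label{weq}
\frac{dw}{ds}=\Lambda w+f+\mathcal R(w),\qquad f=\varepsilon^4\xi_1+\varepsilon^3\frac{dh}{ds}-g,
\end{equation}
with
\[
\mathcal R(w)=\frac{\rho\gamma(\gamma^2-1)}{4W^2}-2\gamma\varepsilon^3xgh-(\beta+g)(w-\varepsilon^3h)^2 .
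\]
Near $x=0$ we have $dh/ds=\frac1{16}\gamma(\gamma^2-1)(3\gamma^2-2)\,x+O(x^3)$. Hence, for $x=\varepsilon\tau$,
\begin{equation}\label{flim}
\varepsilon^{-4}f\to\xi_1-\xi_2\tau,\qquad \varepsilon^{-1}ds\to2\,d\tau,\qquad \Lambda\,ds\to4\tau^2d\tau ,
\end{equation}
uniformly on compact sets with $\tau\neq0$.

\medskip
\noindent\emph{Step 2. Two paths.} Let $P_2$ be the curve in the first quadrant given by
\[
u:=\frac{x^2}{1-x^2}=\sigma^2e^{i\pi/6},\qquad \varepsilon\le\sigma<\infty .
\]
It starts at a point $x_*=\varepsilon e^{i\pi/12}(1+O(\varepsilon^2))$ and ends at $x=1$. Since $r=r_--(r_+-r_-)u$, it reaches infinity with $\arg r\to-5\pi/6$.

Let $P_1$ be the segment from $x_*$ to $\varepsilon e^{2\pi i/3}$, followed by the ray $x=\sigma e^{2\pi i/3}$, $\sigma\ge\varepsilon$. It ends at the horizon.

On both paths $|x|\ge\varepsilon/2$ and $|W|\asymp1+|x|$, and $\beta$, $h$, $xh$ and $dh/ds$ are bounded. It follows that
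\begin{equation}\label{fb}
|f|+|g|\le C\varepsilon^3\min(|x|,1).
\end{equation}
On any ball $|w|\le C_1\varepsilon^3$, the remainder $\mathcal R$ is $O(\varepsilon^6)$ and has Lipschitz constant $O(\varepsilon^3)$.

We next estimate $\operatorname{Re}(\Lambda\,ds)$, with both paths oriented away from $x_*$. On the segment, $\int|\Lambda\,ds|\le C$. On the ray, put $\vartheta(\sigma)=\arg(1+\sigma^2e^{i\pi/3})$, which increases from $0$ to $\pi/3$. Since $\Lambda_0ds=4NWx^2dx/(1-x^2)^2$,
\[
\arg(\Lambda_0\,ds)=\tfrac12\vartheta(\gamma\sigma)-2\vartheta(\sigma)\in\left(-\tfrac32\vartheta(\sigma),\ \tfrac\pi6\right).
\]
Thus $\operatorname{Re}(\Lambda_0ds)\ge0$ on the ray, and $\operatorname{Re}(\Lambda_0ds)\ge bN\sigma^2d\sigma$ for $\sigma\le1$. For large $\sigma$ we have $W=-i\gamma x(1+O(\sigma^{-2}))$. So the only non-integrable part of $(\Lambda-\Lambda_0)ds$ is $-4i\chi\,d\sigma/((1-\rho)\sigma)$, which is imaginary. The rest has total absolute integral $O(\varepsilon^3)$. Also, $\int_{P_1}|ds|\le C$.

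On $P_2$,
\[
\Lambda_0\,ds=2N\,\frac{\sqrt u\,\sqrt{1-(\gamma^2-1)u}}{1+u}\,du .
\]
Here $\arg(1-(\gamma^2-1)u)\in(-5\pi/6,0)$ and $\arg(1+u)\in(0,\pi/6)$. Therefore $\arg(\Lambda_0ds)\in(-\pi/3,\pi/4)$. Moreover
\[
|\Lambda_0|\asymp N\sigma^2,\qquad |ds|\asymp\frac{d\sigma}{1+\sigma},\qquad |\Lambda-\Lambda_0|\le C\varepsilon^3(1+\sigma^2).
\]
Hence $\operatorname{Re}(\Lambda\,ds)\ge bN\sigma^2|ds|$ on all of $P_2$.

For $x'$ beyond $x$ on either path, let $E(x,x')=\exp(-\int_x^{x'}\Lambda\,ds)$. These estimates give
\begin{equation}\label{ker}
\sup_x\int_x^{\rm end}|E(x,x')|\,|ds'|\le C,\qquad \int_{\sigma'\ge1}|E(x_*,x')|\,|ds'|\le Ce^{-bN},
\end{equation}
and $|E(x_*,x')|\le Ce^{-bN\sigma'^3}$ for $\sigma'\le1$.

\medskip
\noindent\emph{Step 3. The solutions $H$ and $I$.} On each path $P_m$ consider
\begin{equation}\label{int}
w(x)=-\int_x^{\rm end}E(x,x')\,[f+\mathcal R(w)](x')\,ds' .
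\end{equation}
By (\ref{fb}) and (\ref{ker}), the right side is a contraction of a ball $\sup|w|\le C_1\varepsilon^3$ when $C_1$ is large and $\varepsilon$ is small. Its fixed point $w_m$ solves (\ref{weq}). The paths do not depend on $(\xi,\rho)$. The Picard iterates are continuous in $(\xi,\rho)$ by dominated convergence and converge uniformly, so $w_m(x_*)$ is continuous in $(\xi,\rho)$.

At the end of $P_1$ the quantities $w_1$, $h$ and $\zeta$ tend to zero, so $z\to0$. There $H$ has $R_1\to0$ and $H^*$ has $R_2\to0$, while their other components stay bounded and bounded away from zero. Therefore $w_1$ represents $H$.

At the end of $P_2$ we have $\zeta\to-\mu/(k+p)$. Every solution independent of $I$ has $z\to1/\zeta$ there, that is, $y\to\infty$. Since $w_2$ is bounded, it represents $I$. We conclude that
\begin{equation}\label{crit}
\Gamma=1\quad\Longleftrightarrow\quad D:=\varepsilon^{-5}\,[w_1(x_*)-w_2(x_*)]=0 .
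\end{equation}

\medskip
\noindent\emph{Step 4. The limit of $D$.} In (\ref{int}) at $x=x_*$, the term $\mathcal R$ contributes $O(\varepsilon^6)$ and the part $\sigma'\ge1$ contributes $O(e^{-bN})$. In the remaining integral put $x'=\varepsilon\tau$. After division by $\varepsilon^5$, the integrand is bounded by $C|\tau|e^{-b|\tau|^3}$. With $\tau_*=e^{i\pi/12}$, Eq.~(\ref{flim}) and dominated convergence give, uniformly in $(\xi,\rho)$,
\[
D\to L\xi:=2e^{4\tau_*^3/3}\int_{\infty e^{2\pi i/3}}^{\infty e^{i\pi/12}}e^{-4\tau^3/3}(\xi_1-\xi_2\tau)\,d\tau .
\]
Deform the contour to the rays $\arg\tau=2\pi/3$ and $\arg\tau=0$. With $\omega=e^{2\pi i/3}$ and $J_m=\int_0^\infty t^me^{-4t^3/3}dt>0$, this yields
\begin{equation}\label{L}
L\xi=2e^{4\tau_*^3/3}(1-\omega)\left[J_0\,\xi_1-e^{i\pi/3}J_1\,\xi_2\right].
\end{equation}
Because $e^{i\pi/3}$ is not real, $L$ is an invertible real-linear map from $\mathbb R^2$ to $\mathbb C$.

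\medskip
\noindent\emph{Step 5. Existence of a zero.} Fix $\mu$, $q\le0$ and $r_+$, and let $|\xi|\le\chi_0/2$. The first two relations in (\ref{reg}) prescribe $k$ and a value $\chi>0$. The function $\chi=kr_-+|q|\sqrt{r_+r_-}$ increases from zero with $r_-$. So it determines a unique $r_->0$, continuous in $\xi$. From $kr_-\le\chi$ we get $\rho\le\chi/(\gamma N)\le C\varepsilon^6$, with $C$ independent of $q$ and $\mu$. Thus (\ref{reg}) holds, and $a=(1-\rho)/(1+\rho)\in(0,1)$.

The continuous map $\xi\mapsto\xi-L^{-1}D(\xi)$ is uniformly $o(1)$. For $N>N_0$ it therefore maps the disc into itself, and Brouwer's theorem gives a fixed point. At this point $D=0$ and $\xi=o(1)$, which proves $\Gamma=1$ and (\ref{asy}). For $q=0$ we have $N\chi=\gamma\mu^2Q^2$, which gives the last assertion. \hfill$\square$

\subsection{Total transmission at supercritical coupling}

We now fix the black hole, with $0<a<1$, and allow either sign of $\lambda$. Suppose that $\kappa=-qQ>|\lambda|$, and put
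\[
\nu=\sqrt{\kappa^2-\lambda^2},\qquad X=e^{-2\pi\kappa},\qquad Y=e^{-2\pi\kappa/a}.
\]

\medskip
\noindent\textbf{Theorem 3.} \emph{There is a sequence of masses $\mu_n>0$ and frequencies $k_n>\mu_n$ at which $\Gamma=1$, with $\mu_{n+1}/\mu_n\to e^{-\pi/\nu}$. The velocities $p_n/k_n$ tend to the number $v_*\in(0,1)$ given by}
\begin{equation}\label{vstar}
e^{-2\pi\kappa/v_*}=\frac{X-Y+2XY\cosh2\pi\nu}{1+XY}.
\end{equation}

\medskip
\noindent\emph{Proof.} Let $\mu\to0$ with $v=p/k$ in a compact subset of $(0,1)$. For $4M\le r\le1/\mu$, Eq.~(\ref{rad}) reads
\[
rR'=\left[\begin{pmatrix}i\kappa&\lambda\\ \lambda&-i\kappa\end{pmatrix}+O\Big(\frac Mr+\mu r\Big)\right]R .
\]
The constant matrix has an eigenvector $U$ with eigenvalue $-i\nu$. It satisfies $|U_1/U_2|=|\lambda|/(\kappa+\nu)<1$, so we may take $F(U)=1$. Write
\[
R=C_-r^{-i\nu}U+C_+r^{i\nu}U^*,\qquad F(R)=|C_-|^2-|C_+|^2 .
\]
By Gronwall's inequality, the vector $(C_-,C_+)$ changes by a relative amount $O(1/S)$ on $SM\le r\le1/(S\mu)$, for $S\ge4$.

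At fixed $r$, the solution $H$ tends to the horizon solution $H_0$ of the system with $k=\mu=0$. Let $(A_1,B_1)$ be the limits of its coefficients as $r\to\infty$. At fixed $t=\mu r$, the solution $I$ tends, up to a constant phase, to the incoming solution $I_0$ of the flat Coulomb system, in which $M=0$ and $\eta=\kappa/v$. As $t\to0$,
\[
I_0=A_2t^{-i\nu}U+B_2t^{i\nu}U^*+o(1),
\]
with $A_2,B_2$ continuous in $v$. In both cases $|A_m|^2-|B_m|^2=1$.

Put $b_m=B_m/A_m$, and let first $\mu\to0$ and then $S\to\infty$. At $r=\sqrt{M/\mu}$ we obtain, uniformly in $v$,
\begin{equation}\label{match}
\frac{C_+}{C_-}=b_1+o(1)\ \text{ for }H,\qquad \frac{C_+}{C_-}=b_2(v)\mu^{2i\nu}+o(1)\ \text{ for }I .
\end{equation}
The exact ratios are continuous in $(\mu,v)$, and $\Gamma=1$ when they agree.

To find $|b_2|$, continue $I_0$ through the lower half-plane to $t<0$, and compare its flux at $-\infty$ and at $0^-$. With $Z=e^{-2\pi\kappa/v}$ this gives $Z=|A_2|^2e^{-2\pi\nu}-|B_2|^2e^{2\pi\nu}$, so
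\begin{equation}\label{b2}
|b_2|^2=\frac{e^{-2\pi\nu}-Z}{e^{2\pi\nu}-Z}.
\end{equation}
This is positive and strictly decreasing in $v$.

To find $|b_1|$, apply (\ref{mid}) and (\ref{inner}) with $k=\mu=0$, where $\alpha_\pm=\kappa(1\pm a)/2a$. The solutions $e^{\pi\alpha_+}H_0$ and $e^{-\pi\alpha_+}H_0^*$ are orthonormal for $\|\cdot\|$. Taking the trace of the Hermitian form $F_-$ in this basis gives
\[
e^{2\pi\alpha_+}F_-(H_0)+e^{-2\pi\alpha_+}F_-(H_0^*)=2\sinh2\pi\alpha_- .
\]
At $r\to-\infty$ we read off
\[
F_-(H_0)=|A_1|^2e^{-2\pi\nu}-|B_1|^2e^{2\pi\nu},\qquad F_-(H_0^*)=|B_1|^2e^{-2\pi\nu}-|A_1|^2e^{2\pi\nu}.
\]
Together with $|A_1|^2-|B_1|^2=1$, these give
\begin{equation}\label{b1}
|b_1|^2=\frac{\sinh\pi(\kappa-\nu)\,\cosh\pi(\kappa/a-\nu)}{\sinh\pi(\kappa+\nu)\,\cosh\pi(\kappa/a+\nu)} .
\end{equation}

The equation $|b_1|=|b_2|$ is linear in $Z$, and its solution is the right side of (\ref{vstar}). That number is positive because $Y<X$. It is less than $X$ because $\cosh2\pi\nu<\cosh2\pi\kappa$. Hence $v_*\in(0,1)$.

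Let $\varphi(v)$ be a continuous argument of $b_2(v)/b_1$. For a large integer $n$, replace $\mu$ by the coordinate $\theta=\varphi(v)+2\nu\log\mu+2\pi n$. By (\ref{match}), a logarithm of the quotient of the two ratios is
\[
\log\frac{|b_2(v)|}{|b_1|}+i\theta+o(1),\qquad n\to\infty .
\]
Take any small rectangle centred at $(v,\theta)=(v_*,0)$. For large $n$ the real part has opposite signs on one pair of opposite sides, and the imaginary part on the other pair. The Poincar\'e-Miranda theorem gives a zero for every large $n$. Shrinking the rectangle gives $v_n\to v_*$ and $\theta_n\to0$, and hence $\mu_{n+1}/\mu_n\to e^{-\pi/\nu}$. \hfill$\square$

\section{Discussion}

The metric does not depend on the sign of the electric field, so the condition $q\le0$ only fixes the direction of that field. Theorems 1 and 2 therefore give a complete criterion: \emph{a spin-1/2 particle is totally transmitted by some SEBH at some real frequency if and only if its mass is nonzero.} The simplest case is the neutral $s$-wave, $j=\frac12$, for which $k\to4\mu$ and $\mu^2Q^2\to345/8$.

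The external field is essential for the modes of Theorem 2. The Schwarzschild case $a=1$ has $\chi=0$, that is, $\xi_2=-\chi_0$. Then (\ref{L}) does not vanish for any real $\xi_1$. A large Schwarzschild hole therefore has no total transmission in the frequency window (\ref{reg}).

Next we consider the effect of the three parameters studied in [2]. By (\ref{crit}) and (\ref{L}), $\Gamma<1$ for large $N$ whenever $\xi$ stays away from zero. Start from a mode of Theorem 2 and keep $r_+$ fixed. Changing $k$ alone moves $\xi_1$, and changing $a$ alone or $q$ alone moves $\xi_2$, in either direction. In each of these variables $\Gamma$ rises to $1$ and falls again. Trends in the height of the potential barrier therefore do not translate into general monotonicity laws for the exact transmission.

The frequency in Theorem 2 lies far above the barrier, where WKB already predicts a very small reflection. The theorem shows that it is exactly zero. In Theorem 3 the effect can be of order one. Eq.~(\ref{match}) gives
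\begin{equation}
\Gamma=\frac{(1-|b_1|^2)(1-|b_2|^2)}{|1-\bar b_1b_2\,\mu^{2i\nu}|^2}+o(1).
\end{equation}
At $v=v_*$ the leading term oscillates in $\log\mu$ between $1$ and $(1-|b_1|^2)^2/(1+|b_1|^2)^2$. By (\ref{b1}) the lower value tends to zero as $\kappa\downarrow|\lambda|$.

The outer reflection coefficient (\ref{b2}) has the same form as the approximation of [8], and by itself it never vanishes. The zeros come from its interference with the reflection (\ref{b1}) near the horizon.

\section{Conclusion}

We have proved that the massive Dirac equation on SEBH, and so on Reissner-Nordstr\"om, has exact total transmission modes at real frequencies. They exist for every massive particle and every $j$ once the black hole is large and its external parameter is tuned. At supercritical attraction they form an infinite, asymptotically geometric sequence. Massless particles, and particles with $qQ\ge M\mu$, are always partly reflected.

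The results concern test fields. We have not estimated the threshold $N_0$, and we do not claim that the two families contain all real total transmission modes. A full classification, and the extension to Kerr-Newman black holes, remain open.

\bigskip
\noindent{\LARGE References}
\bigskip

[1] Halilsoy M and Al-Badawi A 1998 Nuovo Cimento B \textbf{113} 761.

[2] Al-Badawi A 2017 Behaviour of a spin-1/2 particle in Schwarzschild embedded in an electromagnetic universe, arXiv:1702.01380.

[3] Chandrasekhar S 1983 The Mathematical Theory of Black Holes (Oxford: Clarendon).

[4] Page D N 1976 Phys. Rev. D \textbf{14} 1509.

[5] Unruh W G 1976 Phys. Rev. D \textbf{14} 3251.

[6] Page D N 1977 Phys. Rev. D \textbf{16} 2402.

[7] Doran C, Lasenby A, Dolan S and Hinder I 2005 Phys. Rev. D \textbf{71} 124020.

[8] Cot\u{a}escu I I, Crucean C and Sporea C A 2016 arXiv:1601.03673.

[9] Kraniotis G V 2018 arXiv:1801.03157.

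[10] Konoplya R A and Zhidenko A 2026 arXiv:2610.24356.

[11] Andersson N 1994 Class. Quantum Grav. \textbf{11} L39.

[12] Zhou Y-S, Ji M-F, Wu L-B and Cao L-M 2025 arXiv:2512.16372.

[13] Chen C, Zhang X, Cao Z, Jing J and Long S 2026 arXiv:2609.39609.

[14] Masaood H 2026 arXiv:2607.06668, Proposition 4.6.

[15] Rosato R F, Biswas S, Chakraborty S and Pani P 2025 arXiv:2501.16433.

[16] Maldacena J 2021 J. High Energy Phys. JHEP04(2021)079.

[17] Motl L and Neitzke A 2003 Adv. Theor. Math. Phys. \textbf{7} 307.

[18] Castro A, Lapan J M, Maloney A and Rodriguez M J 2013 arXiv:1304.3781.

[19] Black hole reflection amplitudes via interior analytic continuation 2026 arXiv:2612.35647.

[20] Olver F W J 1974 Asymptotics and Special Functions (New York: Academic).

[21] Case K M 1950 Phys. Rev. \textbf{80} 797.

[22] Nishida Y 2014 arXiv:1405.6299.

[23] Wasow W 1965 Asymptotic Expansions for Ordinary Differential Equations (New York: Interscience).

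\end{document}
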